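\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Non-triangulable five-manifolds]{Non-triangulable five-manifolds\\ that are aspherical away from the prime two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{undefn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\Wu}{\mathrm{Wu}}
\newcommand{\wt}{\widetilde}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\begin{abstract}
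Davis, Fowler and Lafont asked whether some closed aspherical $5$-manifold cannot be triangulated. We do not settle this question. We show that the answer is yes once $2$ is inverted: there are closed non-triangulable $5$-manifolds with torsion-free hyperbolic fundamental group and $\Z[1/2]$-acyclic universal cover.

More precisely, for the fundamental group of any closed triangulable aspherical $5$-manifold, we determine the coefficient rings over which such examples exist. We also reduce the original question to a smoothing problem for $4$-manifolds that need not be aspherical.
\end{abstract}
\maketitle

\section{Introduction}

\begin{undefn}
Let $R$ be a nonzero commutative ring. A connected topological manifold $M$ is \emph{$R$-aspherical} if its universal cover $\wt M$ has the $R$-homology of a point. It is \emph{triangulable} if it is homeomorphic to a simplicial complex.
\end{undefn}

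Thus $\Z$-aspherical means aspherical. Manolescu \cite{Man}, completing the program of Galewski--Stern \cite{GS,GSu} and Matumoto \cite{Mat}, showed that closed non-triangulable manifolds exist in each dimension $n\geqslant5$. Aspherical examples were constructed by Davis and Januszkiewicz \cite{DJ} for $n=4$, and by Davis, Fowler and Lafont \cite{DFL} for $n\geqslant6$. The case $n=5$ was left open in \cite{DFL}.

This paper falls short of settling that case. It settles the corresponding question over every ring in which $2$ is a unit.

\begin{thm}[Main Result]\label{thm:main}
Let $N$ be a closed triangulable aspherical $5$-manifold with fundamental group $\pi$, and let $R$ be a nonzero commutative ring. The following are equivalent.
\begin{enumerate}
\item Some closed $R$-aspherical $5$-manifold $M$ with fundamental group $\pi$ is not triangulable.
\item $N$ is nonorientable and $2$ is a unit in $R$.
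\end{enumerate}
If $N$ is nonorientable, one manifold $M$ serves for all these rings. It is not homotopy equivalent to any closed triangulable manifold, and
\[
H_2(\wt M;\Z)\cong\F_2[\pi],\qquad H_i(\wt M;\Z)=0\quad\text{for } i\neq0,2.
\]
\end{thm}

\begin{cor}\label{cor:hyp}
There is a closed non-triangulable $5$-manifold whose fundamental group is torsion-free and word-hyperbolic, and whose universal cover is acyclic over every field of characteristic other than two.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to a closed nonorientable real hyperbolic $5$-manifold. These exist by \cite{LR}.
\end{proof}

\begin{rem}
The following comments place the theorem among earlier results.
\begin{itemize}
\item The construction starts from a non-triangulable mapping torus due to Kronheimer, described in \cite{ManL}. Its universal cover has second homology $\Z^2$, so it is not $R$-aspherical for any $R$.
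\item For $R=\Z$ the theorem shows that a non-triangulable aspherical $5$-manifold needs a new fundamental group. The same is already true for $R=\F_2$.
\item The tools are classical: surgery on $2$-spheres, Freedman's classification, and the low-dimensional structure of $G/\TOP$.
\end{itemize}
\end{rem}

Our second result concerns the integral question. Let $X$ be a compact topological $5$-manifold with a smooth structure on $B=\partial X$. Write $\ks(X,B)\in H^4(X,B;\F_2)$ for the relative Kirby--Siebenmann class, and put
\[
\kappa(X,B):=\langle w_1(X)\smile\ks(X,B),[X,B]\rangle\in\F_2 .
\]
If $X$ is closed, we write $\kappa(X)$.

\begin{thm}\label{thm:filling}
A closed non-triangulable aspherical $5$-manifold exists if and only if $\kappa(X,B)=1$ for some compact aspherical $5$-manifold $X$ with smoothed, possibly empty, boundary $B$.
\end{thm}

The route proposed in \cite[Remark (a)]{DFL} requires a smoothing of a certain hyperbolized, hence aspherical, $4$-manifold. In Theorem~\ref{thm:filling} the boundary need be neither aspherical nor $\pi_1$-injective. It could be the twisted sphere bundle $S^1\ttimes S^3$.

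The paper is organized as follows. Section~\ref{sec:number} recalls that $\kappa$ decides triangulability. Section~\ref{sec:invariance} shows that mod~$2$ homology equivalences preserve $\kappa$. Section~\ref{sec:model} builds a model with infinite cyclic fundamental group, and Section~\ref{sec:general} inserts it into $N$ to prove Theorem~\ref{thm:main}. Section~\ref{sec:filling} proves Theorem~\ref{thm:filling}, and Section~\ref{sec:examples} gives examples.

\section{The triangulation obstruction}\label{sec:number}

Let $M$ be a closed connected $5$-manifold. Wu's formula gives
\[
\kappa(M)=\langle\Sq^1\ks(M),[M]\rangle .
\]
As a characteristic number, $\kappa$ is an additive invariant of unoriented topological bordism. It vanishes on smooth manifolds and on orientable manifolds. The following criterion is known; we include its deduction from the literature.

\begin{lem}[Galewski--Stern, Matumoto, Manolescu]\label{lem:criterion}
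$M$ is triangulable if and only if $\kappa(M)=0$.
\end{lem}

\begin{proof}
Let $\mu\colon\Theta\to\F_2$ be the Rokhlin homomorphism on the homology cobordism group of homology $3$-spheres. By \cite[Theorem~2.1]{GSu} and \cite{GS}, a triangulation of a manifold with $\Sq^1\ks\neq0$ would give an element of order two in $\Theta$ with $\mu=1$. There is no such element \cite[Corollary~1.2]{Man}.

Conversely, $M$ is triangulable if $\ks(M)$ lifts through $\mu$ to $H^4(M;\Theta)$ \cite{GS,Mat}. Represent the Poincar\'e dual of $\ks(M)$ by a loop. If $\kappa(M)=0$, the loop preserves orientation, so it defines a class in $H_1(M;\Z^{w_1})\cong H^4(M;\Z)$. Hence $\ks(M)$ is the reduction of an integral class. Since $\mu$ is onto, the map $\Z\to\F_2$ factors through $\Theta$. This gives the lift.
\end{proof}

We shall use the following standard facts. A topological $5$-manifold without boundary is smoothable if $\ks=0$ \cite{KS}. In particular, the complement in $M$ of a locally flat circle dual to $\ks(M)$ is smoothable. Working there, one represents each element of $\pi_1M$ or $\pi_2M$ by an embedded sphere with a normal vector bundle. For a $2$-sphere, this bundle is trivial exactly when $w_2(M)$ vanishes on the sphere. Surgery on such a sphere changes neither $\pi_1$ nor $\kappa$.

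\section{From homotopy to mod 2 homology}\label{sec:invariance}

The homotopy invariance of $\kappa$ follows from the structure of $G/\TOP$ determined in \cite{KS}. We need a $2$-local version. It rests on the standard uniqueness argument for the Spivak fibration \cite{Spi}, localized as in \cite{Sul}. Write $\nu_M$ for the stable topological normal bundle.

\begin{lem}\label{lem:spivak}
Let $g\colon M\to N$ be a map of closed connected $5$-manifolds that induces an isomorphism on $H_*(-;\F_2)$. Then $\nu_M-g^*\nu_N$ has odd order in $[M,BG]$.
\end{lem}

\begin{proof}
The space $BG$ is an infinite loop space with finite homotopy groups. So $[M,BG]$ and $[N,BG]$ are finite abelian groups. By the Atiyah--Hirzebruch spectral sequence, $g^*$ is an isomorphism on their $2$-primary parts. Choose $\eta\in[N,BG]$ such that $g^*\eta-\nu_M$ has odd order.

A stable spherical fibration over a finite complex has odd order if and only if its fibrewise $2$-localization is trivial \cite{Sul}. Together with the Thom isomorphism, this gives $2$-local equivalences of Thom spectra
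\[
M^{\nu_M}\simeq M^{g^*\eta}\simeq N^\eta .
\]
The Pontryagin--Thom collapse of $M$ then shows that the top mod~$2$ homology class of $N^\eta$ is spherical. Its Atiyah dual is a stable map $N^{\nu_N-\eta}\to S^0$ of odd degree on each fibre. This is a $2$-local trivialization of $\nu_N-\eta$. Hence $\nu_N-\eta$ has odd order, and so does $\nu_M-g^*\nu_N$.
\end{proof}

\begin{prop}\label{prop:invariance}
For $g$ as in Lemma~\ref{lem:spivak}, we have $\kappa(M)=\kappa(N)$.
\end{prop}

\begin{proof}
Put $\xi=\nu_M-g^*\nu_N\in[M,B\TOP]$. By Lemma~\ref{lem:spivak}, an odd multiple $k\xi$ lifts to $G/\TOP$. The class $\ks$ is additive under Whitney sum, so
\[
\ks(M)+g^*\ks(N)=\ks(\xi)=\ks(k\xi)
\]
is pulled back from $H^4(G/\TOP;\F_2)$.

The fifth Postnikov section of $G/\TOP$ is $K(\F_2,2)\times K(\Z,4)$ \cite{KS}. Thus $H^4(G/\TOP;\F_2)$ is spanned by a square and by the reduction of an integral class. The operation $\Sq^1$ kills both. Therefore $\Sq^1\ks(M)=g^*\Sq^1\ks(N)$. Finally, $g_*[M]=[N]$ modulo~$2$.
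\end{proof}

\section{Construction of the infinite cyclic model}\label{sec:model}

From now on homology is integral unless stated otherwise. Put $\Lambda=\Z[t,t^{-1}]$.

\begin{prop}\label{prop:model}
There is a closed nonorientable $5$-manifold $W$ with
\[
\pi_1W\cong\Z,\qquad H_2(\wt W)\cong\Lambda/2\Lambda,\qquad\kappa(W)=1 .
\]
\end{prop}

We first recall Kronheimer's example. Let $F={*\CP^2}\mathbin{\#}\overline{\CP}{}^2$, where $*\CP^2$ is Freedman's homotopy complex projective plane with $\ks\neq0$. The group $H_2(F)$ has a basis $a,b$ with
\[
a\cdot a=1,\qquad b\cdot b=-1,\qquad a\cdot b=0 .
\]
An isometry between the forms of two closed oriented simply connected $4$-manifolds with equal Kirby--Siebenmann invariants is induced by a homeomorphism \cite[Theorem~10.1]{FQ}. So there is an orientation-reversing homeomorphism $h\colon F\to F$ that interchanges $a$ and $b$.

Let $W_0$ be the mapping torus of $h$. The class $w_1(W_0)$ is dual to a fibre. Hence
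\[
\kappa(W_0)=\langle\ks(F),[F]\rangle=1 .
\]
One surgery makes the second homotopy group free.

\begin{lem}\label{lem:free}
There is a closed nonorientable $5$-manifold $W_1$, with $\pi_1W_1\cong\Z$ and $\kappa(W_1)=1$, such that $H_2(\wt W_1)$ is a free $\Lambda$-module on one class $e$ with $\langle w_2,e\rangle=1$.
\end{lem}

\begin{proof}
Put $f=a+b$. Then $f\cdot f=0$, so $w_2$ vanishes on $f$. The open manifold $(F-\{\mathrm{pt}\})\times(0,1)$ is smoothable, because its fourth cohomology vanishes. So it contains an embedded $S^2\times D^3$ whose core represents $f$.

Let $E=(F\times[0,1])-\Int(S^2\times D^3)$. It is simply connected. On its boundary component $S^2\times S^2$, write $\ell$ for the longitude $S^2\times\{\mathrm{pt}\}$ and $m$ for the meridian $\{\mathrm{pt}\}\times S^2$. Since $H_3(F)=0$, there is an exact sequence
\[
0\longrightarrow\Z m\longrightarrow H_2(E)\longrightarrow H_2(F)\longrightarrow0 .
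\]
The two ends of $F\times[0,1]$ give splittings $i_0$ and $i_1$. For a cycle $x$ in $F$, the chain $x\times[0,1]$ meets the core algebraically $x\cdot f$ times. So, after orienting $m$ suitably,
\begin{equation}\label{eq:ends}
i_1x=i_0x+(x\cdot f)\,m .
\end{equation}

In $H_2(E)$ we have $\ell=i_0f+km$ for some integer $k$. The kernel of $H_2(\partial E)\to H_2(E)$ is isotropic for the intersection form of $\partial E$. It contains $\ell-km-i_0f$, whose square is $\pm2k\pm f\cdot f=\pm2k$. Hence $k=0$.

Let $C=E\cup(D^3\times S^2)$ be the result of the surgery. It is simply connected, and $H_2(C)=H_2(E)/\Z\ell$. By \eqref{eq:ends}, this group is free abelian on $i_0a$ and $i_1a$, and $i_jb=-i_ja$ for $j=0,1$.

Form $W_1$ by gluing the ends of $C$ with $h$. It is obtained from $W_0$ by a surgery on a $2$-sphere, so it is nonorientable with $\pi_1W_1\cong\Z$ and $\kappa(W_1)=1$. Since $H_1(F)=0$, the Mayer--Vietoris sequence identifies $H_2(\wt W_1)$ with the cokernel of
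\[
\Lambda\otimes H_2(F)\longrightarrow\Lambda\otimes H_2(C),\qquad x\longmapsto i_1x-t\,i_0h_*x .
\]
This map sends $a$ to $i_1a+t\,i_0a$, and sends $b$ to the negative of that element. So the cokernel is free on $e=i_0a$. Finally, $\langle w_2,e\rangle=a\cdot a=1$ modulo~$2$.
\end{proof}

The class $e$ cannot be killed by surgery, since its normal bundle is nontrivial. We correct it by a class of order two.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The Wu manifold $\Wu=SU(3)/SO(3)$ is smooth and simply connected. Its second homology has order two, and $w_2$ is nonzero on the generator $u$ \cite{Bar}. Put $W_2=W_1\mathbin{\#}\Wu$. Then $\kappa(W_2)=1$ and
\[
\pi_2W_2=H_2(\wt W_2)=\Lambda e\oplus(\Lambda/2\Lambda)u .
\]
The class $x=e+u$ satisfies $\langle w_2,x\rangle=0$. Represent it by an embedded $S^2\times D^3$, with exterior $E'$, and let $W$ be the result of surgery. Then $W$ is nonorientable, $\pi_1W\cong\Z$ and $\kappa(W)=1$.

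Projection to the first summand is a homomorphism $\pi_2W_2\to\Lambda$ that sends $x$ to $1$. It comes from a cohomology class, by the exact sequence
\[
H^2(W_2;\Lambda)\longrightarrow\Hom_\Lambda(\pi_2W_2,\Lambda)\longrightarrow H^3(\Z;\Lambda)=0 .
\]
By Poincar\'e duality, equivariant intersection with $x$ is therefore a surjection
\[
H_3(\wt W_2)\longrightarrow H_3(\wt W_2,\wt{E'})\cong\Lambda .
\]
Also $H_2(\wt W_2,\wt{E'})=0$. So $H_2(\wt{E'})\to H_2(\wt W_2)$ is an isomorphism. The manifold $W$ is obtained from $E'$ by attaching a $3$-cell along $x$ and then a $5$-cell. Hence
\[
H_2(\wt W)\cong\bigl(\Lambda e\oplus(\Lambda/2\Lambda)u\bigr)/\Lambda(e+u)\cong\Lambda/2\Lambda .\qedhere
\]
\end{proof}

\section{Passage to arbitrary fundamental groups}\label{sec:general}

The next statement does not require asphericity.

\begin{prop}\label{prop:general}
Let $N$ be a closed connected nonorientable $5$-manifold with fundamental group $\pi$. There are a closed $5$-manifold $M$ with $\kappa(M)=\kappa(N)+1$ and a degree one map $g\colon M\to N$, inducing an isomorphism of fundamental groups, such that
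\[
H_2(\wt M)\cong H_2(\wt N)\oplus\F_2[\pi],\qquad H_i(\wt M)\cong H_i(\wt N)\quad\text{for } i\neq2 .
\]
\end{prop}

\begin{proof}
Let $U\subset N$ be a closed tubular neighborhood of an orientation-reversing circle. Let $V$ be the exterior in $W$ of a circle that generates $\pi_1W$. Both tubular neighborhoods are copies of the nonorientable bundle $S^1\ttimes D^4$. Identify them, and put
\[
M=(N-\Int U)\cup_{\partial U=\partial V}V .
\]
Attaching $U\times[0,1]$ to one end of $(N\sqcup W)\times[0,1]$ gives a bordism from $N\sqcup W$ to $M$. Thus $\kappa(M)=\kappa(N)+1$.

The inclusion $\partial V\to V$ induces an isomorphism of fundamental groups, and $U\simeq S^1$. So the identification $\partial V=\partial U$ extends to a map $V\to U$. Extend this by the identity to $g\colon M\to N$. By van Kampen's theorem, $g$ is an isomorphism on $\pi_1$. It preserves $w_1$, because $N-\Int U$ carries the fundamental group. It has degree one on twisted fundamental classes.

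Write $K_i$ for the kernel of $H_i(\wt M)\to H_i(\wt N)$. By \cite[Lemma~2.2]{Wall}, the map of equivariant chain complexes is split up to homotopy, and the complementary summand satisfies $5$-dimensional Poincar\'e duality. In particular,
\[
H_i(\wt M)\cong H_i(\wt N)\oplus K_i,\qquad K_i\cong K^{5-i},
\]
where $K^*$ is the cohomology of that summand with coefficients in $\Z[\pi]$.

By excision, the algebraic mapping cone of $g$ is induced, along $\Lambda\to\Z[\pi]$, from that of $V\to U$. The first nonzero reduced homology group of $\wt V$ is $H_2(\wt V)\cong H_2(\wt W)$, since the deleted circle has codimension four. Therefore $K_0=K_1=0$ and
\[
K_2\cong\Z[\pi]\otimes_\Lambda\Lambda/2\Lambda=\F_2[\pi] .
\]
It follows that $K^0=K^1=0$ and $K^2\cong\Hom_{\Z[\pi]}(K_2,\Z[\pi])=0$. Duality gives $K_i=0$ for $i\geqslant3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:criterion}, $\kappa(N)=0$.

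Suppose that $N$ is nonorientable, and take $M$ from Proposition~\ref{prop:general}. Its universal cover has the stated homology. So $M$ is $R$-aspherical whenever $2$ is a unit in $R$. Since $\kappa(M)=1$, Proposition~\ref{prop:invariance} and Lemma~\ref{lem:criterion} show that no closed manifold homotopy equivalent to $M$ is triangulable. This proves that (2) implies (1), and it proves the final assertion.

Now let $M$ be any closed $R$-aspherical $5$-manifold with fundamental group $\pi$, and let $g\colon M\to N$ classify its universal cover. The chain complexes $C_*(\wt M;R)$ and $C_*(\wt N;R)$ are free $R[\pi]$-resolutions of $R$. So $g$ induces an isomorphism on homology with coefficients in any $R$-module.

If $2$ is not a unit, then $R/2R$ is a nonzero $\F_2$-vector space. Thus $g$ is an $\F_2$-homology equivalence, and $\kappa(M)=0$ by Proposition~\ref{prop:invariance}.

If $2$ is a unit and $N$ is orientable, then $H_5(M;R)\cong R\neq0$. This forces $M$ to be orientable, so again $\kappa(M)=0$.

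In both cases $M$ is triangulable by Lemma~\ref{lem:criterion}. Hence (1) implies (2).
\end{proof}

\section{Reduction of the integral question to dimension four}\label{sec:filling}

We use Gromov's hyperbolization in the form given by Davis--Januszkiewicz \cite{DJ}; see also \cite[Section~2]{DFL}. It assigns to a finite simplicial complex $K$ a finite locally $\CAT(0)$ cube complex $\mathcal H(K)$ and a map $\mathcal H(K)\to K$. Links are preserved up to subdivision, and each vertex of $K$ has a single preimage.

Hyperbolizing after coning off a boundary is the method of Davis--Januszkiewicz--Weinberger \cite{DJW}. The idea of replacing the resulting cone by an aspherical manifold with non-aspherical boundary occurs in the hyperbolic reflection group trick of Avramidi--Okun--Schreve \cite{AOS}. Here it matters that exactly one copy of that manifold is used, because $\kappa$ takes values in $\F_2$.

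\begin{prop}\label{prop:filling}
Let $X$ be a compact aspherical $5$-manifold with nonempty smoothed boundary $B$. There is a compact PL manifold $Y$ with boundary $B$ such that $M=X\cup_BY$ is aspherical. Moreover, $\kappa(M)=\kappa(X,B)$.
\end{prop}

\begin{proof}
Since $B$ bounds $X$, its Stiefel--Whitney numbers vanish. By Thom's theorem it bounds a compact smooth manifold $T$. Triangulate $T$, and let $K$ be the union of $T$ with a single cone on $B$.

Let $v\in\mathcal H(K)$ lie over the cone point, and let $P$ be the component of $\mathcal H(K)$ containing $v$. Then $P-\{v\}$ is a PL manifold, and the link of $v$ is a subdivision of $B$. Define $Y$ by deleting a small open cone neighborhood of $v$ from $P$.

Put $\Gamma=\pi_1X$, and let $\widehat B=\partial\wt X$. This is a principal $\Gamma$-cover of $B$, possibly disconnected. Define a complex of groups over $P$ with local group $\Gamma$ at $v$ and trivial local groups elsewhere. Its twisting elements are indexed by the edges of the barycentric subdivision of the link of $v$. Choose them to be a cocycle classifying $\widehat B\to B$.

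The local development at $v$ is the cone on $\widehat B$. A covering of a flag complex is flag, so this complex of groups is nonpositively curved. By \cite[Theorem~III.$\mathcal C$.4.17]{BH}, it is developable and its simply connected development $\widehat P$ is $\CAT(0)$. Thus a group $\Pi$ acts on the contractible complex $\widehat P$ with quotient $P$. The action is free away from the vertices over $v$. Each of these has stabilizer isomorphic to $\Gamma$ and link $\widehat B$.

Equivariantly replace the small cone on $\widehat B$ at each such vertex by a copy of $\wt X$. Both the cone and $\wt X$ are contractible, so the homotopy type does not change. The result is a contractible manifold on which $\Pi$ acts freely and properly, with quotient $M$. Hence $M$ is aspherical.

The PL structure on $B$ extends over $Y$. So $\ks(M)$ is the image of $\ks(X,B)$ under
\[
H^4(X,B;\F_2)\cong H^4(M,Y;\F_2)\longrightarrow H^4(M;\F_2).
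\]
Multiplying by $w_1$ and evaluating gives $\kappa(M)=\kappa(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filling}]
A closed non-triangulable aspherical $5$-manifold has $\kappa=1$ by Lemma~\ref{lem:criterion}, so it is a suitable $X$. Conversely, let $\kappa(X,B)=1$. Take $M=X$ if $B$ is empty, and otherwise take $M$ from Proposition~\ref{prop:filling}. Then $M$ is closed and aspherical, and it is not triangulable by Lemma~\ref{lem:criterion}.
\end{proof}

Let $\phi\colon B\to B_0$ be a homeomorphism of closed smooth $4$-manifolds. Its \emph{Casson--Sullivan class} $\cs(\phi)\in H^3(B_0;\F_2)$ is the Kirby--Siebenmann class of its mapping cylinder, relative to both ends.

\begin{cor}\label{cor:cs}
Let $B_0$ be the boundary of a compact smooth aspherical $5$-manifold $X$. Suppose that $w_1(B_0)\smile\cs(\phi)$ evaluates nontrivially on $[B_0]$ for some homeomorphism $\phi\colon B\to B_0$ from a smooth manifold. Then there is a closed non-triangulable aspherical $5$-manifold.
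\end{cor}

\begin{proof}
Smooth $\partial X$ by means of $\phi$. Then $\ks(X,B)$ is the coboundary of $\cs(\phi)$. Hence
\[
\kappa(X,B)=\langle w_1(B_0)\smile\cs(\phi),[B_0]\rangle=1,
\]
and Theorem~\ref{thm:filling} applies.
\end{proof}

\section{Examples}\label{sec:examples}

Let $N$ be the product of the Klein bottle with $T^3$. Theorem~\ref{thm:main} gives a closed non-triangulable $\Z[1/2]$-aspherical $5$-manifold whose fundamental group is torsion-free and contains $\Z^5$ with index two. On the other hand, every closed $\F_2$-aspherical $5$-manifold with this fundamental group is triangulable. The same contrast holds for the hyperbolic groups of Corollary~\ref{cor:hyp}.

The manifold $W$ of Proposition~\ref{prop:model} is also of interest. It is the output of Proposition~\ref{prop:general} for $N=S^1\ttimes S^4$. So it is non-triangulable, has infinite cyclic fundamental group, and has a universal cover with the $\Z[1/2]$-homology of $S^4$.

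In Corollary~\ref{cor:cs} one may take for $B_0$ either $S^1\ttimes S^3$ or any nonorientable total space of a linear $S^2$-bundle over a closed aspherical surface. Akbulut \cite{Akb} constructed a fake smooth structure on $(S^1\ttimes S^3)\mathbin{\#}(S^2\times S^2)$, but this manifold cannot serve as $B_0$. Indeed, the two factor spheres lift to spheres in $\partial\wt X$ that meet once, so they cannot both bound in $\wt X$. We do not know an example satisfying the hypothesis of Corollary~\ref{cor:cs}, and the question of \cite{DFL} remains open.

\end{document}
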